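\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\U}{\mathscr U}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\I}{\mathscr I}
\newcommand{\J}{\mathscr J}
\newcommand{\eL}{\mathscr L}
\newcommand{\cC}{\mathcal C}
\newcommand{\co}{\mathscr O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\title[Alterations of formal schemes]{The failure of de Jong's semistable alteration theorem for formal schemes}
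\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over $\mathbb Z_p$, and over every complete discrete valuation ring with perfect residue field of characteristic $p$, we construct a regular pseudo-proper formal scheme with smooth generic fibre that has no semistable alteration after any finite extension of the base. We also show that the existence of regular projective alterations, for pseudo-proper formal schemes or for quasi-compact rigid spaces in characteristic $p$, would imply resolution of singularities for algebraic varieties. Both results come from a way of twisting a singularity so that passing to a finite cover no longer improves it.
\end{abstract}

\maketitle

Throughout, $p$ is a prime and formal schemes are noetherian. We write $V$ for a complete discrete valuation ring with uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. A \emph{finite extension} of $V$ is its integral closure in a finite extension of $\Frac V$.

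As in \cite{AJL}, a formal scheme over $\Spf V$ or $\Spec k$ is \emph{of pseudo-finite type} (resp.\ \emph{pseudo-proper}) if the scheme cut out by its largest ideal of definition is of finite type (resp.\ proper) over $k$. The formal schemes of pseudo-finite type over $V$ are Berkovich's quasi-compact special formal schemes. All our formal schemes are of pseudo-finite type.

\section{\bf Introduction}

\subsection{}
Grothendieck duality holds for every pseudo-proper map of formal schemes \cite{AJL}, and Nayak and Sastry \cite{NS} show how its traces and residues behave under composition. For ordinary schemes, two geometric theorems connect a general map with one whose duality theory can be written in terms of differential forms. One is Nagata's compactification theorem, and much of the work in \cite{NS} goes into managing without it. The other, which is our subject, is de Jong's theorem on alterations \cite[Theorems 4.1 and 6.5]{dJ}. It has two parts.
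\begin{enumerate}
\item[(I)] Every variety has a projective alteration with regular source.
\item[(II)] Every integral, separated, flat $V$-scheme of finite type has a projective alteration whose source is semistable over a finite extension of $V$.
\end{enumerate}

We show that (II) is false for formal schemes, even for the pseudo-proper ones, where no question of compactification arises. It remains false when semistable is weakened to polystable. The definitions are recalled in \ref{ss:alt}.

\begin{thm}\label{thm:A}
For every $V$ there is a connected regular formal scheme $\X$, flat and pseudo-proper over $V$, with smooth generic fibre and normal special fibre, with the following property. For no finite extension $V'$ of $V$ does $\X_{V'}$ have an alteration that is polystable over $V'$. In particular $\X$ has no semistable alteration.
\end{thm}

This includes $V=\mathbb Z_p$ and $V=\mathbb F_p[[\pi]]$, and inseparable alterations are allowed.

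For varieties, the value of (I) is that it can be proved without resolving singularities. For formal schemes that is impossible.

\begin{thm}\label{thm:B}
Let $k$ be algebraically closed of characteristic $p$. Assume one of the following.
\begin{enumerate}
\item[(a)] Every connected normal formal scheme, pseudo-proper over $k$, has a projective alteration with regular source.
\item[(b)] Every connected normal, quasi-compact, separated rigid space over the completed algebraic closure of $k((t))$ has a projective alteration with smooth source.
\end{enumerate}
Then every variety over $k$ receives a proper birational map from a smooth variety.
\end{thm}

We do not decide (a) or (b). Also, the example in Theorem \ref{thm:A} is not adic over $V$. It therefore does not settle (II) for formal schemes topologically of finite type, nor the semistable reduction conjecture for varieties.

\subsection{Earlier work}
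In residue characteristic zero, formal schemes can be desingularized by Temkin's functorial algorithm \cite{Te1}. In residue characteristic $p$ the general results known to us are local. Hartl \cite{Ha}, Temkin \cite{Te2} and Zavyalov \cite{Za} produce semistable or polystable models on \'etale coverings of a smooth rigid space, and these coverings need not be proper. For special formal schemes, Berkovich \cite{Be} works with Gabber's local uniformization theorem. The conclusion of Theorem \ref{thm:B} is established in dimension at most three \cite{CP}. Proofs in all dimensions have been announced, for instance in \cite{Ti}; nothing here depends on them.

Our construction rests on the fact, going back to Grothendieck \cite{SGA2} and Hironaka--Matsumura \cite{HM}, that divisors and meromorphic functions on the formal neighbourhood of a plane in projective space are algebraic. Complex neighbourhoods without meromorphic functions, foliations or webs were constructed, by other methods, by Falla Luza, Loray and Pereira \cite{FL,FLP}. The differential forms that we attach to wild ramification are a rudimentary version of Kato's refined Swan conductor \cite{Ka}. The singularity used for Theorem \ref{thm:A} is modelled on torsors under the wound unipotent groups studied by Oesterl\'e \cite{Oe}. It exploits a power series whose iterates under a Cartier operator span an infinite-dimensional space, which by Christol's theorem \cite{Ch} no algebraic series can do.

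\subsection{The method}
Given a complete local ring $R$, we complete $\bP^n_R$ along a chain of four planes and three lines, cut the lines, and reglue. This is done in Section \ref{s:twist}. The resulting formal scheme is locally the product of $\Spf R$ with a smooth one. In Section \ref{s:rigid} we see that it has essentially no divisors and no distinguished cotangent directions. Since ramification of a finite cover produces one or the other, an alteration is generically along the chain just a modification of an \'etale cover (Section \ref{s:covers}). The two theorems follow in Sections \ref{s:A} and \ref{s:B} from suitable choices of $R$. The computation with the Cartier operator is in the appendix.

\section{\bf Preliminaries on formal schemes}

From now on $k$ is algebraically closed; we return to perfect $k$ in the proof of Theorem \ref{thm:A}. Until the end of Section \ref{s:covers} we also allow $V=k$. We call this the \emph{field case}, and the other the \emph{DVR case}.

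\subsection{Charts}\label{ss:charts}
Call $\X$ \emph{integral} if it is connected and its completed local rings at closed points are domains. A \emph{chart} of such an $\X$ is a non-empty connected affine open $\U=\Spf A$. The ring $A$ is excellent \cite{Va}, and its maximal ideals are the closed points of $\U$. Hence $A$ is a domain, and we put $K(\U)=\Frac A$.

For charts $\Spf A'\subset\Spf A$, the map $A\to A'$ induces isomorphisms of completed local rings at the maximal ideals of $A'$. It is therefore regular, and the extension of fraction fields is separable. Any two charts are linked by a finite chain of inclusions.

By ``small charts'' we mean all charts subordinate to some open cover. A \emph{meromorphic function} is a compatible family of elements of the fields $K(\U)$ for small charts $\U$. It is determined by its value on one chart.

\subsection{Alterations}\label{ss:alt}

\begin{defi}
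An \emph{alteration} of an integral formal scheme $\X$ is an adic map $g\colon\Y\to\X$, with $\Y$ connected, which over each small chart $\Spf A$ is the completion of a proper surjection $W\to\Spec A$, where $W$ is reduced and each of its irreducible components is dominant and generically finite. It is \emph{projective} if $\Y$ carries a $g$-ample invertible sheaf.
\end{defi}

For projective maps the existence of the algebraizations $W$ is automatic \cite[5.4.5]{EGA}. The closed points of $W$ lie in $\Y$, and $W$ and $\Y$ have the same completed local rings there.

In this paper $\Y$ is always normal. Then $\B=g_*\co_\Y$ is a coherent algebra, its ring of sections $B=\Gamma(W,\co_W)$ over the chart is normal and torsion-free over $A$, and $W\to\Spec B$ is proper and birational. We keep the notation $W$, $\B$, $B$ throughout. The \emph{degree} of $g$ is the rank of $\B$. We call $g$ \emph{separable} if $B$ is generically \'etale over $A$.

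\begin{defi}\label{def:poly}
In the DVR case, $\Y$ is \emph{polystable} over $V$ if its completed local ring at each closed point is $V$-isomorphic to a ring
\[
V[[t_1,\dots,t_N]]\Big/\Bigl(\prod_{i\in\Delta_1}t_i-\varpi_1,\ \dots,\ \prod_{i\in\Delta_r}t_i-\varpi_r\Bigr),
\]
where the $\Delta_j$ are disjoint non-empty sets and the $\varpi_j\in V$ are non-zero non-units. It is \emph{semistable} if one can take $r=1$ and $\varpi_1=\pi$.
\end{defi}

Over a perfect residue field one asks for this after passing to the completed maximal unramified extension. Polystable formal schemes are normal, have reduced special fibre, and remain polystable under finite extension of $V$.

\subsection{Three standard theorems}
We shall use the following results.
\begin{enumerate}
\item[(P)] Let $S$ be a local complete intersection ring which is regular in codimension $\le2$. A finite, normal, torsion-free $S$-algebra which is \'etale over all primes of height one is \'etale \cite[X, 3.4]{SGA2}.
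\item[(F)] A local complete intersection ring which is regular in codimension $\le3$ is factorial \cite[XI, 3.14]{SGA2}.
\item[(E)] (Epp \cite{Ep}, \cite[Tag 09F9]{St}.) Let $V\subset D$ be an extension of discrete valuation rings such that the residue field $l$ of $D$ satisfies $\bigcap_i l^{p^i}=k$. There is a finite extension $V'$ whose uniformizer is a uniformizer of every valuation ring above $D$ in every compositum of $\Frac D$ and $\Frac V'$.
\end{enumerate}
Finite extensions of $V$ are given by Eisenstein polynomials. So if $\pi$ is a uniformizer of $D$, then $D\otimes_VV'$ is a discrete valuation ring with the residue field of $D$ and the uniformizer of $V'$. In particular the conclusion of (E) persists when $V'$ is enlarged.

\section{\bf Twisting a singularity}\label{s:twist}

\subsection{Flows}\label{ss:flows}
Let $R=V[[x_1,\dots,x_m]]/(F)$ be a domain, flat over $V$, with maximal ideal $\fm$. Assume that the images $F_i\in R$ of the partial derivatives of $F$ lie in $\fm$ and are not all zero. Let $\Sigma\subset\Spec R$ be their common zero set. The ring $R$ is regular outside $\Sigma$.

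\begin{defi}
A \emph{flow} on $R$, with parameters $w=(w_1,\dots,w_d)$, is a $V[[w]]$-automorphism $\Phi$ of $R[[w]]$ which is the identity modulo $(w)$ and preserves $\fm R[[w]]$. It is \emph{transitive} if the matrix $(\partial\Phi(x_j)/\partial w_\nu)|_{w=0}$ has rank $m-1$ at every point outside $\Sigma$. An ideal $I\subset R$ is \emph{stable} if $\Phi(I)\subset IR[[w]]$.
\end{defi}

Flows with disjoint sets of parameters can be composed. Each factor is recovered by setting the other parameters equal to zero. So an ideal stable under the composite is stable under each factor, and the composite is transitive if one factor is.

\begin{lem}\label{lem:flow}
Transitive flows exist.
\end{lem}

\begin{proof}
We use Tougeron's form of the implicit function theorem. Fix $i$, and substitute $x_i+F_ih$ for $x_i$ and $x_j+F_i^2w_j$ for $x_j$, $j\ne i$. In $R[[h,w]]$, the series $F$ becomes
\[
F_i^2\Bigl(h+\sum_{j\ne i}F_jw_j+G(h,w)\Bigr),\qquad G\in(h,w)^2.
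\]
The second factor vanishes for some $h\in(w)R[[w]]$. We obtain a $V[[w]]$-endomorphism of $R[[w]]$ which is the identity modulo $(w)$, hence an automorphism. It preserves $\fm R[[w]]$ because $F_i\in\fm$, and its matrix has rank $m-1$ where $F_i\neq0$. Compose these flows for $i=1,\dots,m$.
\end{proof}

We fix a transitive flow $\Phi$.

\begin{lem}\label{lem:stable}
The zero set of a non-zero stable ideal $I$ lies in $\Sigma$ in the field case, and in $\Sigma\cup\{\pi=0\}$ in the DVR case.
\end{lem}

\begin{proof}
The field case follows from the DVR case applied to $R[[\pi]]$ over $k[[\pi]]$. In the DVR case, $R[1/\pi]$ is a Jacobson ring whose residue fields at maximal ideals are finite over $\Frac V$. If the assertion fails, some such maximal ideal $\fp\notin\Sigma$ contains $I$. Let $K'$ be its residue field.

The completed local ring $T$ of $R\otimes_VK'$ at the corresponding $K'$-point is a power series ring over $K'$ in $m-1$ variables. It is flat over the domain $R$, so $R\subset T$. The composite
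\[
R\xrightarrow{\ \Phi\ }R[[w]]\longrightarrow K'[[w]]
\]
extends to a local $K'$-homomorphism $T\to K'[[w]]$. By transitivity this is injective on cotangent spaces, hence injective. But it kills $I$.
\end{proof}

\subsection{The construction}\label{ss:construction}
Let $n=\max(11,m+d+1)$ and $P=\bP^n_R$, and let $o_0,\dots,o_n$ be the coordinate points of the closed fibre $\bP^n_k$. For $1\le j\le4$, let $Y_j$ be the plane spanned by $o_{3j-3},o_{3j-2},o_{3j-1}$. For $1\le j\le3$, let $E_j$ be the line through $o_{3j-1}$ and $o_{3j}$ with these two points removed. The chain
\[
Y=Y_1\cup E_1\cup Y_2\cup E_2\cup Y_3\cup E_3\cup Y_4
\]
is closed and connected. Let $\U_j$ be the open part of the completion of $P$ along $Y$ with underlying set $E_{j-1}\cup Y_j\cup E_j$, where $E_0=E_4=\emptyset$. Consecutive $\U_j$ meet in the open sets $E_j$, and there are no other intersections. In standard affine coordinates centred at $o_{3j-1}$, the ring of $E_j$ is
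\[
A_E=R\langle u_1^{\pm1}\rangle[[u_2,\dots,u_n]],
\]
where the angle brackets denote $\fm$-adic completion. We define two continuous automorphisms of this ring.

Choose $a_{ij}\in s^p\mathbb Z[[s^p]]$, for $1\le i\le n$ and $0\le j\le n$, whose reductions modulo $p$ are algebraically independent over $\mathbb F_p(s)$. This is possible by cardinality. Regard them as elements of $A_E$ by putting $s=u_n$. Let $\alpha$ be the $R$-linear map given by
\[
\alpha(u_i)=u_i':=a_{i0}+\sum_{j=1}^n\gamma_{ij}u_j,\qquad \gamma_{ij}=\delta_{ij}+a_{ij}.
\]
It is an automorphism, because it induces the identity on the graded ring of the ideal of definition $(\fm,u_2,\dots,u_n)$.

Next, rename $d$ of the variables $u_2,\dots,u_n$ as $w_1,\dots,w_d$, and $m$ others as $v_1,\dots,v_m$. Let $\beta$ act as $\Phi$ on $R[[w]]$, send $v_i$ to $v_i+x_i$, and fix the remaining variables. It is the composite of $\Phi$ with an $R$-linear shear, so it is an automorphism. Both $\alpha$ and $\beta$ induce the identity on the underlying reduced scheme.

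\begin{defi}
The formal scheme $\X=\X(R,\Phi)$ is obtained by gluing $\U_1,\dots,\U_4$ so that a function $f$ on $E_j\subset\U_{j+1}$ becomes the function $\alpha(f)$ on $E_j\subset\U_j$ for $j=1,3$, and the function $\beta(f)$ for $j=2$.
\end{defi}

The reduced scheme underlying $\X$ is $Y$, so $\X$ is pseudo-proper over $V$. Its completed local rings at closed points are power series rings over $R$, so it is integral. The construction commutes with extension of $V$ and with reduction modulo $\pi$.

We only use charts $\U=\Spf A$ lying in some $\U_j$. Such a chart comes with a regular homomorphism $R\to A$. These homomorphisms agree on $\U_1\cup\U_2$, and on $\U_3\cup\U_4$. On $E_2$ they differ, but they define the same prime ideal $\fm A$. Put
\[
S(\U)=A_{\fm A}.
\]
For $\U'\subset\U$, the map $S(\U)\to S(\U')$ is faithfully flat.

\begin{lem}\label{lem:generic}
The elements $u_i$, $u_i'$, $\gamma_{ij}$ of $A_E$ are algebraically independent over $\Frac R$, and $(A_E)_{\fm A_E}$ is faithfully flat over the localization of $R[u,u',\gamma]$ at the ideal generated by $\fm$.
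\end{lem}

\begin{proof}
The images of the $u_i$ and the $a_{ij}$ in $A_E/\fm A_E$ are algebraically independent over $k$. Indeed, expanding a relation in a basis of $k[u_1,\dots,u_{n-1}]$ over $\mathbb F_p$ gives relations among the $a_{ij}$ over $\mathbb F_p[s]$. The same therefore holds for $u,u',\gamma$. So the abstract polynomial ring over $R$, localized at $\fm$, maps to $(A_E)_{\fm A_E}$ by a local homomorphism which is a field extension modulo $\fm$. Both rings are flat over $R$. By the fibrewise criterion the map is faithfully flat, and in particular injective.
\end{proof}

\section{\bf Rigidity}\label{s:rigid}

\subsection{Near a plane}
The next lemma does not involve the gluing. It holds for any complete local domain $R$ with residue field $k$, including $R=k$.

\begin{lem}\label{lem:plane}
\hfill
\begin{enumerate}
\item[(a)] An invertible ideal on $\U_j$ is defined, in a neighbourhood of $Y_j$, by a homogeneous polynomial over $R$.
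\item[(b)] Every meromorphic function on $\U_j$ is a rational function on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat P$ be the completion of $P$ along $Y_j\cong\bP^2_k$, and let $\J$ be the ideal of $Y_j$. Each $\J^i/\J^{i+1}$ is a direct sum of line bundles on $\bP^2_k$, so its $H^1$ vanishes. A trivialization of an invertible sheaf along $Y_j$ therefore lifts to $\widehat P$. Hence every invertible sheaf on $\widehat P$ is some $\co(e)$.

A neighbourhood of $Y_j$ in $P$ is the total space of $\co(1)^{n-2}$ over $\bP^2_R$. It follows that
\[
H^0(\widehat P,\co(e))=\prod_{i\ge0}H^0(\bP^2_R,\co(e-i))\otimes_R\Sym^i(R^{n-2})=H^0(P,\co(e)).
\]
So an invertible ideal on $\widehat P$ is defined by a homogeneous polynomial. This gives (a), since two coherent ideals on $\U_j$ that agree in the completed local rings at the closed points of $Y_j$ agree near $Y_j$.

For (b) it suffices, by \ref{ss:charts}, to treat meromorphic functions on $\widehat P$. If $R$ is regular, the ideal of denominators of such a function is invertible, so the function is a ratio of two sections of some $\co(e)$. In general, $R$ is finite over a complete regular local subring $R_0$. The function fields of the charts for $R$ are obtained from those for $R_0$ by tensoring with $\Frac R$ over $\Frac R_0$. Choosing a basis reduces us to the case of $R_0$.
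\end{proof}

\begin{cor}\label{cor:constant}
On the closed formal subscheme of $\U_1\cup\U_2$ defined by $\fm$, every meromorphic function lies in $k$. The same holds for $\U_3\cup\U_4$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:plane}(b) for $R=k$, its value on $E_1$ lies in $k(u)\cap k(u')$. This intersection is $k$ by the proof of Lemma \ref{lem:generic}.
\end{proof}

\subsection{Divisors}

\begin{lem}\label{lem:middle}
Let $I,I'\subset R$ be ideals and $S=(A_E)_{\fm A_E}$. If $IS=\beta(I')S$, then $I=I'$ and $I$ is stable.
\end{lem}

\begin{proof}
The ring $S$ is faithfully flat over the localization of $R[[w]]$ at $\fm R[[w]]$. The associated primes of $IR[[w]]$ are extended from $R$, so they lie in $\fm R[[w]]$. Hence $IS\cap R[[w]]=IR[[w]]$. The same holds for $I'$, and applying $\beta$ gives $\beta(I')S\cap R[[w]]=\Phi(I'R[[w]])$. Thus $IR[[w]]=\Phi(I'R[[w]])$. Reducing modulo $(w)$ gives $I=I'$.
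\end{proof}

\begin{prop}\label{prop:divisors}
Suppose that the rings of the charts of $\X$ are locally factorial. Let $\mathscr F$ be a coherent sheaf of generic rank zero on $\X$. For every chart $\U$, the module $\mathscr F(\U)\otimes S(\U)$ vanishes at all height one primes of $S(\U)$, except possibly, in the DVR case, at those containing $\pi$ or lying over $\Sigma$, and, in the field case, at those lying over $\Sigma$.
\end{prop}

\begin{proof}
The double dual $\I$ of the annihilator of $\mathscr F$ is an invertible ideal with the same support as $\mathscr F$ in codimension one. By Lemma \ref{lem:plane}(a) there are non-zero $g_1,g_2\in R[u]$ with
\[
\I S(E_1)=g_1(u)S(E_1)=g_2(u')S(E_1).
\]
By Lemma \ref{lem:generic}, we have $h_1g_1(u)=h_2g_2(u')$ for some $h_1,h_2\in R[u,u',\gamma]$ which are non-zero modulo $\fm$. As $k$ is infinite, we can give $u'$ and $\gamma$ values in $R$ so that $h_1$ and $h_2$ stay non-zero modulo $\fm$. This shows that $\I S(E_1)=IS(E_1)$ for a non-zero ideal $I\subset R$.

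By faithful flatness and connectedness, $\I S(\U)=IS(\U)$ for every chart of $\U_1\cup\U_2$. In the same way we get an ideal $I'$ for $\U_3\cup\U_4$. Lemma \ref{lem:middle}, applied on $E_2$, shows that $I=I'$ is stable. Now use Lemma \ref{lem:stable}.
\end{proof}

In our applications $\Sigma$ has codimension at least three, so no prime of height one lies over it.

\subsection{Cones of differentials}
In this subsection $V$ has characteristic $p$. The ring $A$ of a chart is then finite over $A^p$, so $\Omega_{A/V}$ is a finite module whose formation commutes with completion and with restriction to smaller charts. For a chart in $\U_j$ we have
\[
\Omega(\U):=\Omega_{K(\U)/V}=\Omega^h\oplus\Omega^v .
\]
Here $\Omega^h$ has dimension $m-1$ and is spanned by the $dx_i$. The space $\Omega^v$ has basis $du_1,\dots,du_n$, for any standard affine coordinates on $P$.

A \emph{cone field} on $\X$ is a family, indexed by small charts and compatible with restriction, of Zariski closed cones $\cC(\U)$ in the affine spaces $\Omega(\U)$ over $K(\U)$. We describe cones by their geometric points.

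\begin{prop}\label{prop:cones}
A cone field on $\X$ is either $\{0\}$ or the whole space.
\end{prop}

\begin{proof}
The extensions $K(\U')/K(\U)$ are separable, so the radical homogeneous ideals of the $\cC(\U)$ are compatible with restriction. On $\U_j$, fix a basis of rational differentials on $P$, and put each graded piece of these ideals in reduced echelon form. The entries are meromorphic functions. By Lemma \ref{lem:plane}(b), the restriction $\cC_j$ of the cone field to $\U_j$ is defined over $M(u)$, where $M=\Frac R$.

Since $da_{ij}=0$, the map $\alpha$ fixes the $dx_i$ and transforms the $du_i$ by the matrix $\gamma$. So compatibility on $E_1$ reads
\[
\cC_1(u)=\gamma\cdot\cC_2(u'),
\]
with $\gamma$ acting on $\Omega^v$ only. By Lemma \ref{lem:generic}, $\cC_1$ is defined over $M(u)\cap M(u',\gamma)=M$. Then $\cC_2$ is defined over $M(u')\cap M(\gamma)=M$. The equality $\cC_1=\gamma\cC_2$ holds at the generic point of $\GL_n$, hence at every point. Thus $\cC_2$ is stable under $\GL(\Omega^v)$. The same argument applies to $\cC_3$.

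Now work on a small chart of $E_2$, and let $\cC\ne\{0\}$ be the cone there. We have two decompositions
\[
\Omega=\Omega^h\oplus\Omega^v=\beta\Omega^h\oplus\beta\Omega^v,
\]
and for each of them $\cC$ is stable under the general linear group of the second summand. As $\cC$ is a closed cone, it either lies in the first summand or contains the second.

By transitivity, the matrix $(\partial\Phi(x_j)/\partial w_\nu)$ has rank at least $m-1$, so $\Omega^h\cap\beta\Omega^h=0$. If $\cC\subset\Omega^h$, it follows that $\cC\not\subset\beta\Omega^h$. If $\cC\supset\Omega^v$, the same conclusion holds because $n>m-1$. In both cases $\cC\supset\beta\Omega^v$.

So $\cC$ contains every form $\sum\lambda_i(dx_i+dv_i)$. For $\lambda\ne0$, stability under $\GL(\Omega^v)$ then shows that $\cC$ contains $\sum\lambda_idx_i+\Omega^v$. Hence $\cC=\Omega$.
\end{proof}

\section{\bf Alterations of the twist}\label{s:covers}

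\subsection{Inseparability}

\begin{prop}\label{prop:separable}
Let $V$ have characteristic $p$. In the field case, if $\X$ has a regular projective alteration, then it has a separable one. In the DVR case, if $\X$ has an alteration polystable over $V$, then it has a separable one.
\end{prop}

\begin{proof}
Take an alteration $g\colon\Y\to\X$ of the stated kind and of least degree. On a small chart put $K=K(\U)$ and $L=B\otimes_AK$, and let $N$ be the kernel of
\[
\Omega_{K/V}\otimes_KL\longrightarrow\Omega_{L/V}.
\]
It comes from a coherent $\B$-module. As $\Y$ is connected and normal, $N$ has the same rank on all factors of $L$ and all charts. The $K$-homomorphisms $L\to\overline K$ turn $N$ into finitely many subspaces of $\Omega(\U)\otimes\overline K$, and their union is a cone field. By Proposition \ref{prop:cones}, the displayed map is either injective or zero.

Suppose it is injective. We have $[L:L^p]=[K:K^p]$ on each factor. In the DVR case, $\pi$ is a $p$-th power in no factor of $L$, since the special fibre of $\Y$ is reduced. So source and target have the same rank. Hence $\Omega_{L/K}=0$, and $g$ is separable.

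Suppose it is zero. In the field case $K\subset L^p$. By normality, every section $f$ of $\co_\X$ has a unique $p$-th root in $\B$. Then $f\mapsto f^{1/p}$ defines a projective alteration $\Y\to\X$ of smaller degree, a contradiction.

In the DVR case $K\subset L^p[\pi]$. So $f\mapsto f^{1/p}$ defines an alteration $\Y\otimes_VV^{1/p}\to\X$, whose source is polystable over $V^{1/p}$ and hence normal. This map identifies $V$ with $V^{1/p}$, so it is an alteration polystable over $V$. Its degree is $p\deg(g)/[K:K^p]<\deg(g)$, again a contradiction.
\end{proof}

\subsection{Ramification along the special fibre}

\begin{prop}\label{prop:vertical}
In the DVR case, suppose that $\overline R=R/\pi R$ also satisfies the assumptions of \textup{\ref{ss:flows}}. Let $g$ be a separable alteration of $\X$, polystable over $V$. After a finite extension of $V$, the algebra $B$ is \'etale over the prime $\pi A$ for every small chart $\Spf A$.
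\end{prop}

\begin{proof}
Let $D=A_{\pi A}$, with residue field $\kappa=\Frac(A/\pi A)$, and let $L=B\otimes_A\Frac A$.

A finite extension of $\kappa$ embeds in the fraction field of a complete normal local $k$-algebra with residue field $k$. A non-zero element of that field which has all $p^i$-th roots has trivial divisor. It is therefore a unit, and congruent to a constant modulo every power of the maximal ideal. So (E) applies to the valuation rings above $D$ in a Galois closure of $L$. We apply it on the charts of a finite cover and extend $V$ accordingly.

Let $K^{\rm sh}$ be the fraction field of the strict henselization $D^{\rm sh}$, whose residue field is the separable closure $\kappa^s$. Let $H/K^{\rm sh}$ be the splitting field of $L$. It now has ramification index one. Being separable, it has the same degree as its residue extension, which is purely inseparable. So its Galois group is a $p$-group. We must show that $H=K^{\rm sh}$.

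Each subfield of $H$ of degree $p$ over $K^{\rm sh}$ has a residue field $\kappa^s(b^{1/p})$, and this determines the line $\kappa^s\,db$ in $\Omega_{\kappa/k}\otimes\kappa^s$. The union of $\{0\}$ and these finitely many lines is Galois stable, so it is a closed cone over $\kappa$.

These cones are compatible with restriction. Indeed, for a smaller chart the extension $D^{\rm sh}\to D'^{\rm sh}$ preserves the uniformizer and has separable residue extension. That extension is linearly disjoint from the residue field of $H$. So the valuation ring of $H$ remains a discrete valuation ring after tensoring with $D'^{\rm sh}$. The Galois group, the subfields and the lines are therefore unchanged.

We have obtained a cone field on the special fibre $\X(\overline R,\overline\Phi)$. A finite union of lines is not the whole space, so the cone field is $\{0\}$ by Proposition \ref{prop:cones}. A non-trivial $p$-group has a subgroup of index $p$. Hence $H=K^{\rm sh}$.
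\end{proof}

\section{\bf Semistable alterations}\label{s:A}

\subsection{The singularity}\label{ss:example}
Let $V$ be a discrete valuation ring as before. Define integers $\epsilon_i$ by $\epsilon_0=0$ and $\epsilon_{i+1}=1+p\epsilon_i$, and put
\[
c=\sum_{i\ge0}y^{\epsilon_{i^2}}\in\mathbb Z[[y]],\qquad
F=z^p-yx^p-y'x'^p-\pi(c+x).
\]
Let $R=V[[x,x',y,y',z]]/(F)$. Since $c$ is a unit, $R$ is regular.

The derivative $\partial F/\partial x$ is $\pi$ times a unit. Modulo $\pi$, the derivatives with respect to $y$ and $y'$ are $-x^p$ and $-x'^p$. So $\Sigma$ is the zero set of the height three prime
\[
\fq=(\pi,x,x',z),\qquad \kappa(\fq)=\Frac k[[y,y']].
\]
It follows that $R/\pi R$ is normal. It also follows that, for every finite extension $V'$, the ring $R_{V'}=R\otimes_VV'$ is a hypersurface which is regular in codimension $\le2$ and regular where $\pi\ne0$. All these rings satisfy the assumptions of \ref{ss:flows}. The variables $x'$ and $y'$ are present only so that (P) applies.

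The following property of $R$ is proved in the appendix. A homomorphism to a local ring is \emph{centred at} the preimage of the maximal ideal.

\begin{prop}\label{prop:points}
Let $V'$ be a finite extension of $V$.
\begin{enumerate}
\item[(a)] Let $O\supset V'$ be a discrete valuation ring with the same uniformizer as $V'$. If there is a $V$-homomorphism $R\to O$ centred at $\fq$, then the residue field of $O$ is not separable over $\kappa(\fq)$.
\item[(b)] There is a discrete valuation ring $O^*$, essentially of finite type over $R_{V'}$ and centred at $\fq$, in which $\pi\neq0$ and whose residue field is $\kappa(\fq)$.
\end{enumerate}
\end{prop}

Polystable formal schemes, by contrast, have many points of the kind considered in (a).

\begin{lem}\label{lem:lift}
Let $T$ be a ring as in Definition \textup{\ref{def:poly}}, and let $\mathfrak P$ be a prime containing $\pi$. There are a finite extension $V'$, a discrete valuation ring $O\supset V'$ with the same uniformizer, and a $V$-homomorphism $T\to O$ which is centred at $\mathfrak P$ and induces an isomorphism of residue fields.
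\end{lem}

\begin{proof}
For each $j$, let $b_j\ge1$ be the number of $i\in\Delta_j$ with $t_i\in\mathfrak P$. Multiply one of these $t_i$ by the variables of $\Delta_j$ outside $\mathfrak P$. The $j$-th equation then reads $s_{j1}\cdots s_{jb_j}=\varpi_j$.

Choose $V'$, with uniformizer $\pi'$, containing a $b_j$-th root $\rho_j$ of each $\varpi_j$. In the regular local ring of $V'[[t]]$ at $\mathfrak P$, the element $\pi'$ and the elements $s_{ji}-\rho_j$ are part of a regular system of parameters. Complete the system, and let $O$ be the quotient by all its members except $\pi'$. The equations of $T$ hold in $O$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $\X=\X(R,\Phi)$, with $R$ as in \ref{ss:example} and $\Phi$ as in Lemma \ref{lem:flow}. These constructions make sense for any perfect residue field, and $\X$ is connected, regular, flat and pseudo-proper, with smooth generic fibre and normal special fibre. They commute with passage to the completed maximal unramified extension, under which a polystable alteration becomes a disjoint union of such. So we may keep $k$ algebraically closed.

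Suppose that $g\colon\Y\to\X_{V'}$ is an alteration polystable over $V'$. By Proposition \ref{prop:separable}, applied to $R_{V'}$, we may assume that $g$ is separable; in mixed characteristic this is automatic. Enlarge $V'$ as in Proposition \ref{prop:vertical}. Fix a small chart $\U=\Spf A$ of $\X_{V'}$, and put $S=S(\U)$ and $B_S=B\otimes_AS$.

The sheaf $\Omega_{\B/\co_{\X_{V'}}}$, viewed on the regular formal scheme $\X$, is coherent of generic rank zero. By Proposition \ref{prop:divisors}, $B_S$ is \'etale over the height one primes of $S$ not containing $\pi$. By Proposition \ref{prop:vertical} it is \'etale over the remaining one. By (P), $B_S$ is \'etale over $S$. Hence $R_{V'}\to B_S$ is regular and faithfully flat.

Take $O^*$ as in Proposition \ref{prop:points}(b). Then $O^*\otimes_{R_{V'}}B_S$ is noetherian, and the map from $O^*$ to it is regular and faithfully flat. Its local ring $O^{**}$ at a generic point of the closed fibre is a discrete valuation ring whose residue field is separable over $\kappa(\fq)$.

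The generic point of $\Spec O^{**}$ maps to a point $b$ of the regular scheme $\Spec B_S[1/\pi]$. A regular local ring is dominated by a valuation ring of its fraction field with the same residue field. As $W\to\Spec B$ is proper and birational, $b$ therefore lifts to a $\kappa(b)$-point of $W$; this is the Lang--Nishimura argument. By properness, $\Spec O^{**}\to\Spec B$ lifts to $W$. The image of its closed point is a point $\xi\in W$ above $\fq$ with $\kappa(\xi)$ separable over $\kappa(\fq)$.

Let $T$ be the completed local ring of $W$ at a closed specialization of $\xi$, and let $\mathfrak P\subset T$ be a generic point of the fibre over $\xi$. Since $W$ is excellent, $\kappa(\mathfrak P)$ is separable over $\kappa(\xi)$, and hence over $\kappa(\fq)$. Apply Lemma \ref{lem:lift} to $T$, over $V'$. The composite $R\to T\to O$ contradicts Proposition \ref{prop:points}(a).\qed

\begin{rem}
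If $V$ has characteristic $p$, then $R$ has the finite extension
\[
V^{1/p}[[x^{1/p},x'^{1/p},y^{1/p},y'^{1/p}]].
\]
So each of the four open sets $\U_j$ has a finite cover which is formally smooth over $V^{1/p}$. In this case the obstruction to a semistable alteration is entirely global.
\end{rem}

\section{\bf Regular alterations}\label{s:B}

\subsection{From an alteration to a resolution}
Let $Z\subset\bP^r_k$ be an integral hypersurface with equation $f(x_0,\dots,x_r)$ of degree $e\ge2$. Let $Q$ be the affine hypersurface
\[
y_1z_1+y_2z_2=f(x_0,\dots,x_r),
\]
and let $R$ be its completed local ring at the origin. The singular locus of $Q$ has codimension at least five. The torus $\mathbb G_m^2$ acts on $Q$ by
\[
(\lambda,\mu)\cdot(x,y,z)=(\lambda x,\ \lambda\mu y,\ \lambda^{e-1}\mu^{-1}z).
\]
Putting $\lambda=1+w'$ and $\mu=1+w''$ gives a flow on $R$. Let $\Phi$ be its composite with a transitive flow, and put $\X_Z=\X(R,\Phi)$. By (F), the rings of the charts of $\X_Z$ are locally factorial, and so are the finite \'etale algebras over their local rings.

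\begin{prop}\label{prop:resolution}
If $\X_Z$ has a projective alteration with regular source, then the blow-up of $Z$ in some non-zero ideal is smooth.
\end{prop}

\begin{proof}
By Proposition \ref{prop:separable} we may take the alteration $g\colon\Y\to\X_Z$ to be separable. By Proposition \ref{prop:divisors} and (P), the algebra $B_S=B\otimes_AS$ is \'etale over $S=S(\U)$ for every small chart.

\emph{Step 1: an ideal on the cover.} Choose a $g$-ample sheaf $\eL$ such that $\bigoplus_ig_*\eL^i$ is generated over $\B$ by $\E=g_*\eL$. Let $\I\subset\B$ be the image of the evaluation map $\E\otimes_\B\E^\vee\to\B$, the dual being taken over $\B$. The module $\E$ is torsion-free of rank one, and $B_S$ is semilocal and locally factorial. So $\E^\vee$ becomes free over $B_S$, and $\E$ becomes isomorphic to $\I B_S$. Hence the regular scheme $W\otimes_AS$ is the blow-up of $\I B_S$.

Let $\widetilde S$ be the completed strict henselization of $S$. Then $B\otimes_A\widetilde S$ is a product of $\delta=\deg g$ copies of $\widetilde S$. So $\I$ gives an unordered family of non-zero ideals $J_1,\dots,J_\delta$ of $\widetilde S$. Their blow-ups are regular, because $S\to\widetilde S$ is regular.

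\emph{Step 2: descent to $R$.} Suppose $\U$ lies in $\U_1\cup\U_2$, and let $\kappa$ be the residue field of $S$. For each $N$ we have
\[
\widetilde S/\fm^N\widetilde S=(R/\fm^N)\otimes_k\kappa^s,
\]
compatibly with restriction and with $\alpha$. Let $G$ be the projective scheme of all subspaces of $R/\fm^N$. The images of the $J_i$ form a Galois stable family of $\kappa^s$-points of $G$, and so give a $\kappa$-point of the symmetric power $G^\delta/\mathfrak S_\delta$.

These points are compatible as $\U$ varies. By Corollary \ref{cor:constant}, they come from a $k$-point. As $G^\delta\to G^\delta/\mathfrak S_\delta$ is finite, each $J_i$ is defined over $k$ modulo $\fm^N$. This holds for all $N$, so each $J_i$ is extended from an ideal of $R$. The same is true on $\U_3\cup\U_4$.

On a small chart of $E_2$ we therefore have $J_1=I\widetilde S=\beta(I')\widetilde S$ for ideals $I,I'\subset R$. By faithful flatness and Lemma \ref{lem:middle}, $I$ is stable. Again by faithful flatness, the blow-up of $I$ is regular.

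\emph{Step 3: passage to $Z$.} The series $(1+w')^i(1+w'')^j$, for $(i,j)\in\mathbb Z^2$, are linearly independent over $k$. So stability implies that the image of $I$ in each $R/\fm^N$ is a sum of weight spaces for $\mathbb G_m^2$. Since $\lambda$ acts with positive weights, $I=I_0R$ for a $\mathbb G_m^2$-invariant ideal $I_0$ on $Q$. By Lemma \ref{lem:stable} and homogeneity, $I_0$ vanishes only at singular points of $Q$.

The torus acts on the blow-up $\widetilde Q$ of $I_0$. The image in $Q$ of the singular locus of $\widetilde Q$ is closed and invariant, and misses the origin. It is therefore empty, and $\widetilde Q$ is smooth. So the fixed scheme of the subtorus $\lambda=1$ in $\widetilde Q$ is smooth \cite{Iv}.

The fixed scheme of this subtorus in $Q$ is the affine cone $\widehat Z$ over $Z$, and the smooth points of $\widehat Z$ are smooth points of $Q$. Hence the strict transform of $\widehat Z$ is an irreducible component of the fixed scheme in $\widetilde Q$, and is smooth. It is the blow-up of $\widehat Z$ in a non-zero homogeneous ideal. Since $\widehat Z\smallsetminus\{0\}\to Z$ is smooth and surjective, the blow-up of $Z$ in the corresponding ideal is smooth.
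\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
By Chow's lemma it suffices to resolve projective varieties $X$. A general linear projection gives a finite birational map from $X$ to a hypersurface $Z$. A resolution of $Z$ factors through its normalization, hence through $X$. If $Z$ is a hyperplane there is nothing to prove. So under assumption (a), the theorem follows from Proposition \ref{prop:resolution}.

Assume (b), and let $C$ be the completed algebraic closure of $k((t))$. A projective alteration of a rigid space $X$ means here a surjection $h\colon X'\to X$, where $X'$ is connected, has the dimension of $X$, and is closed in $\bP(\E)$ for a coherent sheaf $\E$ on $X$.

Let $\J$ be an ideal of definition of $\X_Z$, and let $X_N$ be the proper $k$-scheme defined by $\J^N$. Take the Berthelot generic fibre \cite[\S7.1]{dJ2} of $\X_Z\mathbin{\widehat\otimes}_kk[[t]]$ and extend scalars to $C$. In it, $\J^N$ defines the closed subspace $X_{N,C}^{\rm an}$. Let $X$ be the connected component of the tube $|\J|\le|t|$ which contains these subspaces. It is quasi-compact and separated. It is also normal, being locally isomorphic to an open subset of $(Q\times\bP^n)_C^{\rm an}$.

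Let $h\colon X'\to X$ be a projective alteration with $X'$ smooth. By rigid GAGA \cite{Ko}, its restrictions over the $X_{N,C}^{\rm an}$ are algebraic. They define a projective adic map $g\colon\Y\to\X_{Z_C}$. The completed local rings of $\Y$ at closed points are completed local rings of $X'$, so they are regular of dimension $\dim X$.

The Stein factorization of $h$ is connected and normal, and it is finite and surjective over $X$. So $h_*\co_{X'}$ is torsion-free of positive rank. By the theorem on formal functions, $g_*\co_\Y$ has the same completed stalks, so it too is torsion-free of positive rank. Hence over each chart, every component of the algebraization of $g$ is dominant. By the dimension formula it is generically finite.

Thus a connected component of $\Y$ is a regular projective alteration of $\X_{Z_C}$. Proposition \ref{prop:resolution}, over the field $C$, gives a resolution of $Z_C$. Spreading it out over a finitely generated $k$-algebra and specializing to a general closed point gives a resolution of $Z$.\qed

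\appendix

\section{A computation with the Cartier operator}

\subsection{}
We keep the notation of \ref{ss:example}. Let $\mathcal N\subset k[[y]]$ be the $k$-vector space of all series $\sum_i\lambda_iy^{\epsilon_i}$. Then
\[
c\in\mathcal N=k\oplus y\,\mathcal N^p .
\]
Let $l$ be a separable extension of $\kappa(\fq)=\Frac k[[y,y']]$. The elements $1,y,y'$ are linearly independent over $l^p$. Extend them to a basis, and let $\Lambda(b)$ be the $p$-th root of the coefficient of $y$ in $b\in l$. The map $\Lambda\colon l\to l$ is additive, and $\Lambda(\lambda^pb)=\lambda\Lambda(b)$. On $\mathcal N$ it is the shift
\[
\Lambda\Bigl(\sum_i\lambda_iy^{\epsilon_i}\Bigr)=\sum_i\lambda_{i+1}^{1/p}\,y^{\epsilon_i}.
\]
The series $c,\Lambda c,\Lambda^2c,\dots$ are linearly independent over $k$. Indeed, in a finite sum $\sum_r\lambda_r\Lambda^rc$, the coefficient of $y^{\epsilon_{i^2-r}}$ is $\lambda_r$ once $i$ is large.

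\begin{lem}\label{lem:cartier}
Let $\theta\in k[[\tau]]$ have order $a\ge1$. For all $\xi,\xi',\zeta\in l[[\tau]]$, the series
\[
H=c+\theta\xi+y\xi^p+y'\xi'^p-\zeta^p
\]
has order less than $pa/(p-1)$ in $\tau$.
\end{lem}

\begin{proof}
Suppose not. Put $\eta=c+\theta\xi$, and denote the coefficient of $\tau^j$ by a subscript $j$. For $j<pa/(p-1)$, the equation $H_j=0$ gives
\[
\eta_j=0\quad\text{if }p\nmid j,\qquad\qquad \xi_{j/p}=-\Lambda(\eta_j)\quad\text{if }p\mid j. \tag{$*$}
\]
Define $j_0=0$ and $j_{r+1}=a+j_r/p$. These numbers increase strictly and stay below $pa/(p-1)$, so they cannot all be integers.

Let $N_r$ be the $k$-span of $c,\dots,\Lambda^{r-1}c$, with $N_0=0$. We reach a contradiction by proving, by induction on $r$, that
\[
j_r\in\mathbb Z,\qquad \eta_j\in N_r\ \text{ for }j<j_r,\qquad \eta_{j_r}\in N_{r+1}\smallsetminus N_r .
\]
For $r=0$ this holds because $\eta_0=c$. Assume it for $r$. Since $\eta_{j_r}\ne0$, $(*)$ shows that $p$ divides $j_r$, so $j_{r+1}$ is an integer. It also shows that $\xi_i\in N_{r+1}$ for $i<j_r/p$, and that $\xi_{j_r/p}\in N_{r+2}\smallsetminus N_{r+1}$. Since $\theta$ has order $a$ and coefficients in $k$, the formula $\eta=c+\theta\xi$ gives the claim for $r+1$.
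\end{proof}

\subsection{Proof of Proposition \ref{prop:points}}
In both parts we may enlarge $V'$. So assume that it contains an element $\theta$ with $\theta^p=\pi$. Let $\tau$ be a uniformizer of $V'$, and let $a$ be the valuation of $\theta$. Then $V'/\pi V'=k[\tau]/(\tau^{pa})$. We also write $\theta$ for a polynomial in $k[\tau]$ representing its class. Note that $pa\ge pa/(p-1)$.

(a) Suppose that the residue field $l$ of $O$ is separable over $\kappa(\fq)$. The artinian ring $O/\pi O$ is a $\kappa(\fq)$-algebra, through $V[[y,y']]\subset R$. By separability it has a coefficient field containing $\kappa(\fq)$. Hence $O/\pi O=l[\tau]/(\tau^{pa})$.

Since $1,y,y'$ are independent over $l^p$, the valuation of $z^p-yx^p-y'x'^p$ in $O$ is $p$ times the least of the valuations of $x,x',z$. This element equals $\pi(c+x)$, and $c+x$ is a unit. So $x=\theta\xi$, $x'=\theta\xi'$ and $z=\theta\zeta$ with $\xi,\xi',\zeta\in O$. Dividing the equation $F=0$ by $\pi$ gives
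\[
c+\theta\xi+y\xi^p+y'\xi'^p-\zeta^p=0.
\]
Modulo $\pi$, this contradicts Lemma \ref{lem:cartier}.

(b) In Lemma \ref{lem:cartier} take $l=\kappa(\fq)$ and $\xi'=0$. Choose $\xi\in\mathcal N[\tau]$ and $\zeta\in k[\tau]$ so that the order $\nu$ of $H$ is as large as possible. By the lemma, $\nu<pa/(p-1)$.

We claim that $p\nmid\nu$. The coefficients of $H$ lie in $\mathcal N$, so $H_\nu=\lambda^p-yb^p$ with $\lambda\in k$ and $b\in\mathcal N$. If $p\mid\nu$, add $b\tau^{\nu/p}$ to $\xi$ and $\lambda\tau^{\nu/p}$ to $\zeta$. This cancels $H_\nu\tau^\nu$ and adds a term of order at least $a+\nu/p>\nu$, contrary to the choice of $\xi$ and $\zeta$.

Lift the classes of $\xi$ and $\zeta$ modulo $\tau^{pa}$ to $V'[[y]]$ and $V'$, and form $H$ from these lifts. It has valuation $\nu$ in the discrete valuation ring $O_1=V'[[y,y']]_{(\tau)}$. Consider the polynomial
\[
G(T)=(\zeta+T)^p-\zeta^p-H.
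\]
Its intermediate coefficients are divisible by $p$, so they have valuation at least $pa>\nu$. Its Newton polygon is thus a single segment, and its roots have valuation $\nu/p$. So $G$ is irreducible and defines a totally ramified extension of degree $p$. Let $O^*$ be the integral closure of $O_1$ in that extension. It is a discrete valuation ring, finite over $O_1$, with residue field $\kappa(\fq)$.

The subring $V'[[y,y']][T]/(G)$ of $O^*$ is complete and local. The substitution
\[
x\mapsto\theta\xi,\qquad x'\mapsto0,\qquad z\mapsto\theta(\zeta+T)
\]
sends $F$ to $\pi G(T)=0$. It therefore defines a $V'[[y,y']]$-homomorphism $R_{V'}\to O^*$, which has the required properties.\qed

\begin{thebibliography}{SGA2}

\bibitem[AJL]{AJL} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez and J. Lipman, \emph{Duality and flat base change on formal schemes}, Contemp. Math. \textbf{244} (1999), 3--90.

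\bibitem[Be]{Be} V. Berkovich, \emph{Finiteness theorems for vanishing cycles of formal schemes}, Israel J. Math. \textbf{210} (2015), 147--191.

\bibitem[Ch]{Ch} G. Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem[CP]{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[dJ1]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[dJ2]{dJ2} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Ep]{Ep} H. Epp, \emph{Eliminating wild ramification}, Invent. Math. \textbf{19} (1973), 235--249; correction by F.-V. Kuhlmann, ibid. \textbf{153} (2003), 679--681.

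\bibitem[FL]{FL} M. Falla Luza and F. Loray, \emph{Neighborhoods of rational curves without functions}, arXiv:2003.14212.

\bibitem[FLP]{FLP} M. Falla Luza, F. Loray and J. V. Pereira, \emph{Submanifolds with ample normal bundle}, arXiv:2303.12553.

\bibitem[Ha]{Ha} U. Hartl, \emph{Semi-stable models for rigid-analytic spaces}, Manuscripta Math. \textbf{110} (2003), 365--380.

\bibitem[HM]{HM} H. Hironaka and H. Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem[Iv]{Iv} B. Iversen, \emph{A fixed point formula for action of tori on algebraic varieties}, Invent. Math. \textbf{16} (1972), 229--236.

\bibitem[Ka]{Ka} K. Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

\bibitem[Ko]{Ko} U. K\"opf, \emph{\"Uber eigentliche Familien algebraischer Variet\"aten \"uber affinoiden R\"aumen}, Schriftenreihe Math. Inst. Univ. M\"unster (2) \textbf{7} (1974).

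\bibitem[NS]{NS} S. Nayak and P. Sastry, \emph{Grothendieck duality and transitivity I: Formal schemes}, arXiv preprint, March 2019.

\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. \textbf{78} (1984), 13--88.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Te1]{Te1} M. Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. \textbf{161} (2012), 2207--2254.

\bibitem[Te2]{Te2} M. Temkin, \emph{Altered local uniformization of Berkovich spaces}, Israel J. Math. \textbf{221} (2017), 585--603.

\bibitem[Ti]{Ti} C. Tian, \emph{Resolution of singularities in positive characteristic: Frobenius--Hasse towers and exceptional-history descent}, arXiv:2608.20066.

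\bibitem[Va]{Va} P. Valabrega, \emph{On the excellent property for power series rings over polynomial rings}, J. Math. Kyoto Univ. \textbf{15} (1975), 387--395; \emph{A few theorems on completion of excellent rings}, Nagoya Math. J. \textbf{61} (1976), 127--133.

\bibitem[Za]{Za} B. Zavyalov, \emph{Altered local uniformization of rigid-analytic spaces}, arXiv:2102.04752.

\end{thebibliography}

\end{document}
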